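\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title{Computing Maximal Chains Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03D80; Secondary: 06A07}

\begin{abstract}
Marcone, Montalb\'an and Shore proved that every hyperarithmetically generic
set computes a chain of maximal order type in every computable well partial
order, and that $2\cdot\alpha$-genericity is enough when the height is below
$\omega^{\alpha+1}$. We give a short proof of both statements. It replaces
their transfinite hierarchy of operators by one greedy algorithm, which runs
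in an auxiliary partial order and makes no reference to ordinals.

We also derive their two lower bounds from a single construction, using
$\Sigma^1_1$-boundedness in place of a theorem of Ash and Knight.
\end{abstract}

\maketitle

\section{Introduction}

A partial order with neither infinite descending sequences nor infinite
antichains is called a well partial order, or wpo. Wolk \cite{Wolk} showed that
among the chains of a wpo there is one of largest order type. Our subject is
how to find such a chain with the help of a generic oracle.

For a wpo $P$ put $\hgt_P(x)=\sup\{\hgt_P(y)+1\mid y<_Px\}$ and
$\hgt(P)=\sup\{\hgt_P(x)+1\mid x\in P\}$. For $\xi<\hgt(P)$, the elements of
height $\xi$ form the $\xi$th \emph{level} of $P$. Height is strictly
increasing along chains, so no chain has order type above $\hgt(P)$.

\begin{definition}
A chain in $P$ is \emph{maximal} if its order type is $\hgt(P)$, and
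\emph{strongly maximal} if it meets every level.
\end{definition}

\begin{theorem}[{\cite[Theorem 9]{Wolk}}]\label{wolk}
In every wpo there is a strongly maximal, and hence a maximal, chain.
\end{theorem}

A wpo is computable if its domain is a computable subset of $\N$ and its order
relation is computable. Theorem \ref{wolk} then raises the following question.

\begin{question}
Which sets compute a maximal chain in every computable wpo?
\end{question}

Marcone, Montalb\'an and Shore \cite{MMS} showed that no hyperarithmetic set
does, but that every hyperarithmetically generic set does. The positive result
comes with a bound on the genericity needed for a wpo of a given height. It is
the main theorem of their paper, and we reprove it, bound included, as Theorem
\ref{main}.

These results contrast with those for linear extensions. A wpo has a linear
extension of largest order type \cite{JP}, and a computable wpo has a
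computable one \cite{Mont}. In reverse mathematics, on the other hand, the
existence theorems for chains and for linear extensions are both equivalent to
$\mathsf{ATR}_0$ \cite{MS}. See \cite{Mar} for a survey.

The only earlier proof of Theorem \ref{main} that we know is the one in
\cite[\S4]{MMS}. It first reduces to wpos of height $\omega^\alpha$ with a
cofinal chain of that type. It then builds operators $\Phi_\alpha$ by effective
transfinite recursion along fundamental sequences. The operator $\Phi_\alpha$
uses the generic to cut out a sequence of pieces of the order, and passes each
piece to an earlier operator.

We dispense with these operators. We label the points of $P$ with finite sets
and order the labelled points so that a label restricts what may lie below its
point. The generic proposes labelled points, and we accept every proposal that
keeps the accepted set a chain. Ordinals are needed only to choose a finite
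starting chain and to measure the result.

Several ingredients come from \cite{MMS}: letting the generic guess finite
descriptions of downward closed sets, cutting at the terms of a Cantor normal
form, and counting two quantifiers for each power of $\omega$. Their operator
$\Phi_1$ is also greedy. What we add is the order on labelled points, which
lets one greedy rule work at all heights.

Section \ref{sec:main} contains the proof. Section \ref{sec:lower}, which is
independent of it, gives a short treatment of the lower bounds of \cite{MMS}.
Section \ref{sec:unif} comments on uniformity.

\section{Conventions and preliminary facts}

We recall why Theorem \ref{wolk} holds, how downward closed sets are described,
and what we need about genericity.

Theorem \ref{wolk} follows from a standard compactness argument. The levels
are nonempty antichains, so they are finite and their product is compact. An
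element of height $\xi$ has predecessors of every smaller height, so any
finitely many levels are met by one chain. The closed conditions ``coordinates
$\eta$ and $\xi$ are comparable'' can therefore all be satisfied at once.

For finite $F\subseteq P$ let
$P_F=\{y\in P\mid z\nleq_Py\text{ for all }z\in F\}$. This set is downward
closed. The converse is the familiar finite basis property, used for the same
purpose in \cite{MMS}.

\begin{obs}\label{basis}
Every downward closed subset $D$ of a wpo $P$ equals $P_F$ for some finite $F$.
Indeed, the minimal elements of $P\setminus D$ form an antichain, and we can
take this antichain as $F$.
\end{obs}

Our references for hyperarithmetic theory are \cite{AKbook,Sacks}. The
$\Pi^0_0$ sets are the computable sets. For a computable ordinal $\beta>0$, the
$\Sigma^0_\beta$ sets are the effective unions of sets that are $\Pi^0_\delta$
for various $\delta<\beta$, and the $\Pi^0_\beta$ sets are their complements.
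We write $2\beta$ for the ordinal product $2\cdot\beta$, so $\delta<\beta$
implies $2\delta+1<2\beta$. The height of a computable well-founded order is a
computable ordinal.

\begin{definition}
A set $G$ is \emph{$\beta$-generic} if, for each $\Sigma^0_\beta$ set $W$ of
binary strings, some initial segment of $G$ belongs to $W$ or has no extension
in $W$. It is \emph{hyperarithmetically generic} if this holds for all
computable $\beta$.
\end{definition}

Thus if $G$ is $\beta$-generic, $W$ is $\Sigma^0_\beta$, and all sufficiently
long initial segments of $G$ have extensions in $W$, then some initial segment
of $G$ lies in $W$. We use genericity only in this form.

\section{Generic greedy chains are maximal}\label{sec:main}

This section proves the following result in full.

\begin{theorem}[{\cite[Theorem 4.1]{MMS}}]\label{main}
Let $P$ be a computable wpo. Every hyperarithmetically generic set computes a
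maximal chain in $P$. More precisely, if $\alpha$ is a computable ordinal and
$\hgt(P)<\omega^{\alpha+1}$, then every $2\alpha$-generic set computes one.
\end{theorem}

Since $\hgt(P)$ is computable, it is enough to prove the second assertion. If
$\alpha=0$, maximal chains are finite, so fix $\alpha>0$ and a
$2\alpha$-generic $G$. We may assume that $P$ has a greatest element: adjoin
one, which keeps the height below $\omega^{\alpha+1}$, and delete it from the
chain at the end. Thus $\hgt(P)=\gamma+1$ with $\gamma<\omega^{\alpha+1}$.

We first describe the algorithm. We then single out points below which it must
produce a long chain, and finally start it at finitely many such points.

\subsection{The algorithm}

Let $Q$ be the set of pairs $u=(x,F)$ with $x\in P$ and $F\subseteq P$ finite,
and write $\pi(u)=x$. Define
\[
v\prec(x,F)\quad\iff\quad \pi(v)<_Px\ \text{ and }\ \pi(v)\in P_F .
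\]
This relation is computable and irreflexive. It is transitive because each
$P_F$ is downward closed. The map $\pi$ is strictly increasing, so it carries
each chain in $Q$ isomorphically onto a chain in $P$.

Fix a computable list $q_0,q_1,\dots$ of $Q$ in which every element occurs
infinitely often. Fix also a finite chain $B\subseteq Q$, to be chosen in
\S\ref{start}. Start with $B$, and at step $n$ apply the following rule:
\begin{quote}
\emph{Add $q_n$ if $G(n)=1$ and $q_n$ is comparable with every element already
present.}
\end{quote}
Let $C\subseteq Q$ be the resulting chain. For a binary string $\sigma$, let
$C_\sigma$ be the finite chain obtained after $|\sigma|$ steps with $\sigma$ in
place of $G$. We will show that $\pi(C)$ is the chain required by the theorem.

\begin{lemma}\label{comp}
$\pi(C)\leq_TG$.
\end{lemma}

\begin{proof}
Given $x\in P$, search for $n$ with $q_n=(x,\emptyset)$ and $G(n)=1$. The
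search ends by genericity. We claim that if $x\in\pi(C)$, then $x$ has appeared
by the end of step $n$.

Suppose that $(x,F)\in C$ and $x\notin\pi(C_{G\res n})$. Each
$v\in C_{G\res n}$ satisfies $v\prec(x,F)$ or $(x,F)\prec v$, and both
relations remain true when $F$ is replaced by $\emptyset$. So $(x,\emptyset)$
is added at step $n$.
\end{proof}

\subsection{Long intervals}

In analogy with Cantor--Bendixson derivatives, define $Q_\beta\subseteq Q$ for
$\beta\leq\alpha$ by
\[
u\in Q_\beta\quad\iff\quad
(\forall\delta<\beta)\,(\forall t\prec u)\,(\exists v\in Q_\delta)\
t\prec v\prec u .
\]
In particular $Q_0=Q$. By induction, $Q_\beta$ is $\Pi^0_{2\beta}$, uniformly
in (a notation for) $\beta$: the right side is an effective conjunction of
$\Sigma^0_{2\delta+1}$ conditions with $\delta<\beta$.

\begin{lemma}\label{long}
If $t\prec u$ are in $C$ and $u\in Q_\beta$, then the interval
$[t,u)=\{w\in C\mid t\preceq w\prec u\}$ has order type at least
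$\omega^\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. The case $\beta=0$ holds because $t\in[t,u)$. Let
$\beta>0$ and fix $\delta<\beta$.

We first find $v\in C\cap Q_\delta$ with $t\prec v\prec u$. The set
\[
W=\{\tau\mid C_\tau\text{ contains some }v\in Q_\delta
\text{ with }t\prec v\prec u\}
\]
is $\Sigma^0_{2\delta+1}$, hence $\Sigma^0_{2\alpha}$. Let $\sigma$ be any
initial segment of $G$ long enough that $t,u\in C_\sigma$, and let
$t'\succeq t$ be the immediate predecessor of $u$ in the finite chain
$C_\sigma$. As $u\in Q_\beta$, there is $v\in Q_\delta$ with
$t'\prec v\prec u$. This $v$ is comparable with all of $C_\sigma$. Append $0$s
to $\sigma$ until the list next reaches $v$, and then append a $1$. The
resulting string is in $W$. By genericity some initial segment of $G$ is in
$W$, which gives the desired $v$.

Repeating this with $v$ in place of $t$, we obtain
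$t=v_0\prec v_1\prec v_2\prec\dots\prec u$ with $v_{i+1}\in C\cap Q_\delta$.
By induction each $[v_i,v_{i+1})$ has order type at least $\omega^\delta$, so
$[t,u)$ has order type at least $\omega^{\delta+1}$. Finally,
$\sup_{\delta<\beta}\omega^{\delta+1}=\omega^\beta$.
\end{proof}

\subsection{The starting chain}\label{start}

By Theorem \ref{wolk}, $P$ contains a strictly increasing sequence
$(s_\xi)_{\xi\leq\gamma}$. For $\xi\leq\gamma$, Observation \ref{basis} gives a
finite $F_\xi$ such that $P_{F_\xi}$ is the downward closure of
$\{s_\eta\mid\eta<\xi\}$. Put $u_\xi=(s_\xi,F_\xi)$. Then
\begin{equation}\tag{$*$}
t\prec u_\xi\quad\iff\quad \pi(t)\leq_Ps_\eta\text{ for some }\eta<\xi .
\end{equation}
In particular $u_\eta\prec u_\xi$ whenever $\eta<\xi$.

\begin{lemma}\label{mult}
If $\beta\leq\alpha$ and $\xi\leq\gamma$ is a multiple $\omega^\beta\cdot\nu$
of $\omega^\beta$, then $u_\xi\in Q_\beta$.
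\end{lemma}

\begin{proof}
We use induction on $\beta$. Given $\delta<\beta$ and $t\prec u_\xi$, take
$\eta<\xi$ as in $(*)$ and let $\zeta=\eta+\omega^\delta$. Then
$\eta<\zeta<\eta+\omega^\beta\leq\xi$, so $t\prec u_\zeta\prec u_\xi$ by $(*)$.
Since $\zeta$ is a multiple of $\omega^\delta$, we have $u_\zeta\in Q_\delta$
by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\gamma=\omega^{\beta_1}+\dots+\omega^{\beta_k}$ with
$\alpha\geq\beta_1\geq\dots\geq\beta_k$. Let $\gamma_i$ be the sum of the first
$i$ terms, and run the algorithm with
\[
B=\{u_{\gamma_0},u_{\gamma_1},\dots,u_{\gamma_k}\}.
\]
For $1\leq i\leq k$ the ordinal $\gamma_i$ is a multiple of $\omega^{\beta_i}$,
so $u_{\gamma_i}\in Q_{\beta_i}$ by Lemma \ref{mult}. By Lemma \ref{long} the
interval $[u_{\gamma_{i-1}},u_{\gamma_i})$ of $C$ has order type at least
$\omega^{\beta_i}$. Counting also the point $u_{\gamma_k}$, we see that $C$ has
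order type at least $\gamma+1=\hgt(P)$. Hence $\pi(C)$ is a maximal chain in
$P$, and $G$ computes it by Lemma \ref{comp}.
\end{proof}

An example shows what the labels are for. Add to the ordinal $\omega^2$ a chain
$z_0<z_1<\cdots$, placing $z_n$ above the ordinals $\leq\omega\cdot n$ and
leaving it incomparable with the others. This is a wpo of height $\omega^2$.
Every finite chain lies below some $z_n$, so a generic greedy chain without
labels would contain some $z_n$ and have order type less than $\omega^2$. A new
greatest element labelled $\{z_0\}$ excludes all the $z_n$ at once.

\section{One wpo for both lower bounds}\label{sec:lower}

Theorems 3.2 and 3.3 of \cite{MMS} are proved by stacking finite disjoint
unions of well-orders, whose exact order types are supplied by a theorem of Ash
and Knight \cite{AK}. We keep that design and its diagonalization, but note
that crude estimates of the order types are enough. These follow from the
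standard device of the double descent tree (see \cite[\S V.6]{Sim}).

\begin{lemma}\label{pairs}
For every hyperarithmetic $A\subseteq\N$ there are an ordinal $\mu>0$ and
uniformly computable well-orders $L_n$ such that $L_n$ has order type at most
$\mu$ if $n\in A$, and greater than $\mu\cdot\omega$ if $n\notin A$.
\end{lemma}

\begin{proof}
Since $A$ is $\Pi^1_1$, Kleene's normal form gives uniformly computable
nonempty trees $T_n$ such that $T_n$ is well-founded exactly when $n\in A$.
Since $A$ is $\Sigma^1_1$, boundedness gives a computable ordinal $\rho$
bounding the ranks of the $T_n$ with $n\in A$ (see \cite{Sacks} for both
facts). Let $\mu=\omega^\rho+1$, and fix a computable well-founded tree $U$ of
rank greater than $\mu\cdot\omega$.

Let $L_n$ be the Kleene--Brouwer order on the tree of pairs
$(\sigma,\tau)\in T_n\times U$ with $|\sigma|=|\tau|$. This tree is
well-founded. Its rank is the smaller of the ranks of $T_n$ and $U$, where an
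ill-founded tree has rank $\infty$. By induction on $r$, the Kleene--Brouwer
order on a tree of rank $r$ has order type between $r$ and $\omega^r+1$. Both
estimates follow.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.2 and 3.3]{MMS}}]\label{lower}
For every hyperarithmetic $X$ there is a computable wpo $P$ such that $X$
computes no maximal chain in $P$, while every strongly maximal chain in $P$
computes $X$.
\end{theorem}

\begin{proof}
Let $f(n)$ be the least $i\leq2n+1$ such that $i\equiv X(n)\pmod 2$ and $i$ is
not among the convergent values $\Phi^X_e(n)$ with $e<n$. There are $n+1$
candidates of the right parity, so $f$ is total. It is hyperarithmetic and
computes $X$. Apply Lemma \ref{pairs} to $\{\langle n,i\rangle\mid i\neq
f(n)\}$, obtaining $\mu$ and well-orders $L_{n,i}$. Let $P_n$ be the disjoint
union of the $L_{n,i}$ for $i\leq2n+1$, and let $P$ be the ordered sum
$P_0+P_1+\cdots$. This is a computable wpo of height $\sum_n\lambda_n$, where
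$\lambda_n>\mu\cdot\omega$ is the order type of $L_{n,f(n)}$.

A chain $K$ in $P$ meets at most one $L_{n,i}$ for each $n$. Let $\psi(n)$ be
this $i$ when it exists; then $\psi$ is partial computable in $K$.

If $K\leq_TX$, then $\psi=\Phi^X_e$ for some $e$, so $K$ misses $L_{n,f(n)}$
for all $n>e$. Its order type is then at most
$\lambda_0+\dots+\lambda_e+\mu\cdot\omega<\lambda_0+\dots+\lambda_{e+1}$, and
$K$ is not maximal.

If $K$ is strongly maximal, then for each $n$ it contains an element of height
$(\sum_{m<n}\lambda_m)+\mu$. The only such element lies in $L_{n,f(n)}$. Hence
$\psi=f$ and $K$ computes $X$.
\end{proof}

As noted in \cite{MMS}, the proof of Wolk's theorem in $\mathsf{ATR}_0$
\cite{MS} gives every computable wpo a hyperarithmetic strongly maximal chain.
With Theorem \ref{lower}, this recovers their characterization: the sets that
compute strongly maximal chains in all computable wpos are those that compute
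every hyperarithmetic set.

\section{Uniformity}\label{sec:unif}

The algorithm of \S\ref{sec:main} is the same for all heights. Its inputs are
an index for $P$, the oracle $G$ and the finite chain $B$, and the only
nonuniform step is the choice of $B$. Some such advice is necessary. By
\cite[Theorem 5.2]{MMS}, no Turing functional with a hyperarithmetically
generic oracle finds maximal chains in all computable wpos from their indices
alone.

\end{document}
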